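\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{loanthm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\RF}{\mathrm{RF}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Nm}{Nm}

\title{A short proof of effective conjugacy separability\\ for virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
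\maketitle

\begin{abstract}
The conjugacy separability function $\conj_H$ of a finitely generated group $H$ records how large a finite quotient has to be in order to tell two short non-conjugate elements apart. Der\'e and Vandeputte proved that $\conj_H(n)\simeq\ln^k(n)$ whenever $H$ is virtually abelian, and gave two formulas for the integer $k$.

We give a short, self-contained proof of this theorem, including both formulas. A power map and one averaging argument turn the problem into that of separating orbits of centralizers in a rational vector space. This leads to a single, simpler formula for $k$. The lower bound then comes from the Nullstellensatz, and the upper bound from reduction modulo a small prime ideal.
\end{abstract}

\section{Introduction}

A group is residually finite if distinct elements stay distinct in some finite quotient, and conjugacy separable if non-conjugate elements stay non-conjugate in some finite quotient. For finitely presented groups these properties solve the word problem and the conjugacy problem respectively, an observation that goes back to Mal'cev \cite{Mal}. Virtually polycyclic groups have both properties \cite{For,Rem}.

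One can also ask how large the quotients must be for elements of word norm at most $n$. The answer is given by the function $\RF_H(n)$ of Bou-Rabee \cite{Bou} for the first property, and by the function $\conj_H(n)$ of Lawton, Louder and McReynolds \cite{LLM} for the second. Both are logarithmic for infinite finitely generated abelian groups \cite{Bou}. The function $\conj_H$ has also been studied for lamplighter groups \cite{FP} and for virtually nilpotent groups \cite{DP,DV26}, but its exact growth is seldom known. We refer to \cite{survey} for an overview.

Virtually abelian groups are one class where both functions are understood. Such a group $H$ is an extension of a lattice $M\cong\ZZ^h$ by a finite group $G$, and Der\'e and Matthys expressed $\RF_H$ in terms of the action of $G$ on $M$.

\begin{loanthm}[\cite{DM}]\label{thm:RF}
If $d$ is the largest dimension of an irreducible subrepresentation of $M\otimes\CC$, then $\RF_H(n)\simeq\ln^d(n)$.
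\end{loanthm}

\noindent The subject of this paper is its counterpart for conjugacy, due to Der\'e and Vandeputte \cite{DV}.

\begin{theorem}\label{thm:main}
For every finitely generated virtually abelian group $H$ of Hirsch length $h$, there is an integer $k$ with $0\leq k\leq h$ and
$$\conj_H(n)\simeq\ln^k(n).$$
\end{theorem}

\noindent We prove the more precise Theorem \ref{thm:precise}. It gives a formula for $k$ and recovers the two formulas of \cite[Theorem 2]{DV}.

To our knowledge, the argument of \cite{DV} is the only earlier proof. It embeds $H$ in a split extension and attaches one constant to the upper bound and another to the lower bound. The two are compared through several notions of unsolvability and a chain of approximation lemmas for lattices. The upper bound uses modular representation theory, and the lower bound adapts a proof from \cite{DM}.

Our proof works in $H$ itself and needs only one constant. The map $x\mapsto x^{|G|}$ sends $H$ into the lattice, and we show that it faithfully records conjugacy near a given element. If two elements are conjugate modulo $|G|^2M$, then the barycentre of an orbit provides the element near which to work (Proposition \ref{prop:average}). This replaces all of the approximation lemmas. What remains are two short statements about invariant sublattices, Lemmas \ref{lem:large} and \ref{lem:small}. No result of \cite{DM} or \cite{DV} is used in the proof of Theorems \ref{thm:main} and \ref{thm:precise}.

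We do keep several ideas from earlier work. From \cite{DV} come the weighted sets of isotypic components, the modulus $|G|^2$, the shape of the pairs used for the lower bound, and the use of a generic combination of isomorphic summands. Multiples of $\lcm(1,\dots,n)$ and primes of logarithmic size were already used in \cite{Bou,DM}, and conjugacy in finite extensions is treated through twisted conjugacy classes in \cite{DP}. The averaging is a variant of the classical proof that the order of a finite group annihilates its first cohomology. Lemma \ref{lem:large} plays the role of \cite[Section 5]{DM}, which is based on commuting matrices instead.

Section \ref{sec:prelim} lists the standard facts that we need. In Section \ref{sec:result} we define the exponent, state Theorem \ref{thm:precise} and give examples. Section \ref{sec:compare} relates the exponent to pairs of non-conjugate elements and to the constants of \cite{DV}. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

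\section{Preliminaries}\label{sec:prelim}

\subsection{Separability}

Let $H$ be a group with a finite generating set and word norm $\|\cdot\|$. We write $x\sim y$ if $x$ and $y$ are conjugate.

\begin{definition}
For $x\not\sim y$, let $\conj_H(x,y)$ be the least order of a finite quotient of $H$ in which $x$ and $y$ are not conjugate, or $\infty$ if there is none. For $x\sim y$ put $\conj_H(x,y)=1$. The \textbf{conjugacy separability function} is
$$\conj_H(n)=\max\{\conj_H(x,y)\mid \|x\|,\|y\|\leq n\}.$$
\end{definition}

For non-decreasing functions, $f\prec f'$ means that there is a positive integer $C$ with $f(n)\leq C\max(1,f'(Cn))$ for all $n\geq1$, and $f\simeq f'$ means that $f\prec f'$ and $f'\prec f$. Up to $\simeq$, the function $\conj_H$ does not depend on the generating set. We also recall that on a subgroup of finite index, the word norm of $H$ and the word norm of the subgroup agree up to a multiplicative constant.

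We need two facts about primes. The first is the Chebyshev-type bound $\lcm(1,\dots,n)\leq3^n$, see \cite{Han}. The second is the following.

\begin{lemma}\label{lem:prime}
Let $\OO$ be the ring of integers of a number field. There is a constant $C$ such that every non-zero $\alpha\in\OO$ lies outside some maximal ideal $\pp$ with $|\OO/\pp|\leq C+C\ln|\Nm\alpha|$.
\end{lemma}

\begin{proof}
By Landau's prime ideal theorem \cite{Lan}, the sum of $\ln|\OO/\pp|$ over all $\pp$ with $|\OO/\pp|\leq X$ is asymptotic to $X$. It therefore exceeds $X/2$ for $X\geq X_0$. If $\alpha$ lies in all these ideals, then the sum is at most $\ln|\Nm\alpha|$. This is impossible for $X=X_0+2\ln|\Nm\alpha|$.
\end{proof}

\subsection{Representations of finite groups}\label{sec:reps}

Let a finite group $G$ act on $M\cong\ZZ^h$. A \textbf{subrepresentation} of $M$ is a $G$-invariant subgroup. Write
$$V=M\otimes\QQ=V_1\oplus\dots\oplus V_l$$
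for the decomposition into non-zero isotypic components over $\QQ$, and $\pi_i:V\to V_i$ for the projections. We use three textbook facts, see \cite[Chapters 1, 9 and 10]{Isa}.
\begin{itemize}
\item Each $\pi_i$ is the action of a central idempotent of $\QQ[G]$.
\item The irreducible constituents of $V_i\otimes\CC$ are Galois conjugate, so they have a common dimension $d_i$.
\item There is a number field $F$, for instance the $|G|$-th cyclotomic field, such that every irreducible representation of $G$ over $F$ remains irreducible over $\CC$.
\end{itemize}
For $K\subset\{1,\dots,l\}$ we put $\pi_K=\sum_{i\in K}\pi_i$ and, as in \cite{DV}, $\dim K=\sum_{i\in K}d_i$. Note that $\dim K\leq h$.

\section{Strategy for the Main Result}\label{sec:result}

\begin{convention}
From here on, $H$ is a finitely generated virtually abelian group, $M\cong\ZZ^h$ is a normal subgroup of finite index, $G=H/M$ and $r=|G|$. The image of $x\in H$ in $G$ is $\bar x$. The group $G$ acts on $M$ by conjugation, and we use the notation of Section \ref{sec:reps}. We write $M$ additively, and accordingly $a+x$ denotes the product $ax$ of $a\in M$ and $x\in H$.
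\end{convention}

Fix $g\in G$ and let $H_g=\{x\in H\mid\bar x=g\}$. For $b\in M$ and $x\in H_g$ we have
\begin{equation}\label{eq:Mconj}
bxb^{-1}=(1-g)b+x.
\end{equation}
Let $[x]$ denote the class of $x$ under conjugation by $M$. By \eqref{eq:Mconj}, the abelian group
$$A_g=M/(1-g)M$$
acts simply transitively on the classes in $H_g$, by $a+[x]=[a+x]$. Thus two such classes have a difference $[x]-[y]\in A_g$. The centralizer $C_G(g)$ acts on the classes by $t[x]=[\gamma x\gamma^{-1}]$, where $\bar\gamma=t$. This action is affine, that is, $t(a+[x])=ta+t[x]$.

Finally, put $P=1+g+\dots+g^{r-1}$. Since $P(1-g)=0$, it induces a homomorphism $P:A_g\to M$.

\begin{lemma}\label{lem:basic}
Let $x,y\in H_g$.
\begin{enumerate}
\item[(a)] For a subrepresentation $N\subset M$, the elements $x$ and $y$ are conjugate in $H/N$ if and only if $[x]-t[y]$ lies in the image of $N$ in $A_g$ for some $t\in C_G(g)$.
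\item[(b)] The element $x^r\in M$ is fixed by $g$, and $P([x]-t[y])=x^r-ty^r$ for all $t\in C_G(g)$.
\item[(c)] The map $P$ is injective on $rA_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element conjugating $y$ to $x$ modulo $N$ maps into $C_G(g)$. By \eqref{eq:Mconj}, the conjugates of $y$ by the elements with image $t$ form the class $t[y]$. This gives (a).

For (b), note that $x$ commutes with $x^r$. Write $x=a+\gamma y\gamma^{-1}$ with $\bar\gamma=t$ and $a\in M$. Expanding the $r$-th power gives $x^r=Pa+ty^r$.

For (c), let $a\in M$ satisfy $P(ra)=0$. Then $Pa=0$, because $M$ is torsion-free. As $g$ acts trivially on $A_g$, the elements $ra$ and $Pa$ have the same image in $A_g$, so this image is zero.
\end{proof}

For $z\in H$, let $G_z$ be the image of the centralizer $C_H(z)$ in $G$. Equivalently, $G_z$ is the stabilizer of $[z]$ in $C_G(\bar z)$. The exponent measures how many isotypic components are needed to distinguish two orbits of such a group.

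\begin{definition}\label{def:k}
A \textbf{test triple} $(z,u,v)$ consists of an element $z\in H$ and vectors $u,v\in V$ that are fixed by $\bar z$ and lie in different $G_z$-orbits. A set $K\subset\{1,\dots,l\}$ \textbf{detects} the triple if $\pi_K(u-tv)\neq0$ for all $t\in G_z$. We define
$$k=\max_{(z,u,v)}\ \min\{\dim K\mid K\text{ detects }(z,u,v)\},$$
where the maximum is over all test triples. If $h=0$ there are no test triples, and we put $k=0$.
\end{definition}

\noindent The set $\{1,\dots,l\}$ detects every test triple, so $k$ is an integer with $0\leq k\leq h$. Multiplying $u$ and $v$ by the same positive integer does not change which sets detect the triple. Theorem \ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:precise}
With $k$ as in Definition \ref{def:k}, we have $\conj_H(n)\simeq\ln^k(n)$. Moreover, $k$ equals the constants $\kk_2$ and $\kk_3$ of \cite{DV}, for every choice of the integer $m\geq1$ on which $\kk_2$ depends.
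\end{theorem}

The first assertion is the combination of Propositions \ref{prop:lower} and \ref{prop:upper}. The second is Proposition \ref{prop:constants}, before which we recall $\kk_2$ and $\kk_3$. Everything is clear when $H$ is finite, so we assume $h\geq1$ from now on.

We first illustrate the formula. The corollary and the case $h=3$ of the first example recover results of \cite{DV}.

\begin{corollary}
We have $\max_i d_i\leq k\leq\sum_i d_i$. In particular, if $V$ is irreducible, or more generally isotypic, then $\conj_H\simeq\RF_H$.
\end{corollary}

\begin{proof}
If $0\neq u\in V_i$, then every set that detects $(1,u,0)$ contains $i$. This gives the first inequality, and the second is clear. The last claim follows from Theorems \ref{thm:precise} and \ref{thm:RF}.
\end{proof}

\begin{example}\label{ex:diag}
Let $h\geq3$, let $D$ be the group of diagonal $h\times h$ matrices with diagonal entries $\pm1$, and let $D^+$ be its subgroup of determinant $1$. For both groups the $V_i$ are the coordinate axes and $d_i=1$.

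The group $\ZZ^h\rtimes D$ is a direct product of infinite dihedral groups, so each $G_z$ is a product of subgroups of the factors of $D$. Different orbits are then distinguished by a single coordinate, and $k=1$.

For $\ZZ^h\rtimes D^+$, take $z=1$, $u=(1,1,\dots,1)$ and $v=(-1,1,\dots,1)$. These vectors lie in different orbits, but an element of $D^+$ can make them agree in any $h-1$ given coordinates. Hence $k=h$.
\end{example}

\begin{example}
Elements $z\neq1$ cannot be omitted from Definition \ref{def:k}. Let $H=(\ZZ^h\times\ZZ/3\ZZ)\rtimes D$, where $D$ acts on $\ZZ/3\ZZ$ through the determinant, and let $M=\ZZ^h$. As in Example \ref{ex:diag}, triples with $z=1$ are detected by a single coordinate. If $z$ generates $\ZZ/3\ZZ$, then $\bar z$ fixes $V$ and $G_z$ acts on $V$ as $D^+$, so $k=h$. Dividing out a normal subgroup of order $3$ thus lowers the exponent from $h$ to $1$.
\end{example}

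\section{Comparing the constants}\label{sec:compare}

\subsection{Non-conjugate pairs and test triples}

For $x,y\in H_g$, let
$$S(x,y)=\{t\in C_G(g)\mid [x]-t[y]\in r^2A_g\}.$$
These are the elements $t$ that the fixed quotient $H/r^2M$ does not rule out in Lemma \ref{lem:basic}(a). The next proposition is the key step of the paper. It says that all of them are ruled out by a set of components of dimension at most $k$.

\begin{proposition}\label{prop:average}
If $x,y\in H_g$ are not conjugate, then there is a set $K$ with $\dim K\leq k$ such that $\pi_K(x^r-ty^r)\neq0$ for all $t\in S(x,y)$.
\end{proposition}

\begin{proof}
If $S(x,y)$ is empty, take $K=\emptyset$. Otherwise, conjugate $y$ by a lift of an element of $S(x,y)$. This does not change the set of vectors $x^r-ty^r$ in the statement, so we may assume that $[x]-[y]\in r^2A_g$. Then $S=S(x,y)$ is the stabilizer of $[x]$ modulo $r^2A_g$, and in particular a subgroup of $C_G(g)$.

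For $s\in S$, write $s[x]-[x]=r^2b_s$ with $b_s\in A_g$. Choose $z\in H_g$ with
$$[z]=\frac{r^2}{|S|}\sum_{s\in S}b_s+[x].$$
Since $|S|$ divides $r$, the classes $[x]$, $[y]$, $[z]$ and $s[x]$ for $s\in S$ are all congruent modulo $rA_g$. By Lemma \ref{lem:basic}(b),
$$z^r=x^r+\frac1{|S|}\sum_{s\in S}(sx^r-x^r)=\frac1{|S|}\sum_{s\in S}sx^r,$$
which is fixed by $S$. So for $s\in S$, the element $s[z]-[z]$ lies in $rA_g$, and $P$ maps it to $sz^r-z^r=0$. By Lemma \ref{lem:basic}(c) it is zero. Hence $S\subset G_z$.

For $t\in G_z$, the element
$$[x]-t[y]=([x]-[z])+t([z]-[y])$$
lies in $rA_g$, and it is non-zero because $x\not\sim y$. By Lemma \ref{lem:basic}(b) and (c), we get $x^r\neq ty^r$. Thus $(z,x^r,y^r)$ is a test triple, and some $K$ with $\dim K\leq k$ detects it. As $S\subset G_z$, this $K$ has the required property.
\end{proof}

In the other direction, test triples give non-conjugate pairs.

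\begin{lemma}\label{lem:pairs}
Let $(z,u,v)$ be a test triple with $u,v\in M$, and put $x_L=Lu+z$ and $y_L=Lv+z$. Then
\begin{equation}\label{eq:pairs}
[x_L]-t[y_L]=L(u-tv)\qquad\text{for all }t\in G_z.
\end{equation}
Moreover, there is an integer $L_0\geq1$ such that $x_L\not\sim y_L$ for every positive multiple $L$ of $L_0$.
\end{lemma}

\begin{proof}
Let $g=\bar z$. For every $t\in C_G(g)$ we have
$$[x_L]-t[y_L]=L(u-tv)+([z]-t[z]),$$
which gives \eqref{eq:pairs}. We must show that this element is never zero. If $t\in G_z$, then $P$ maps it to $rL(u-tv)\neq0$. If $t\notin G_z$, then $[z]-t[z]\neq0$. Since $A_g$ is a finitely generated abelian group, we can choose $L_0$ such that none of these finitely many non-zero elements lies in $L_0A_g$. Then $[x_L]-t[y_L]\notin L_0A_g$.
\end{proof}

\subsection{The constants of Der\'e and Vandeputte}

This subsection only translates between formulas, and Sections \ref{sec:lower} and \ref{sec:upper} do not depend on it.

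In \cite{DV}, the group $H$ is given as a subgroup of $\tilde M\rtimes G$ with $\tilde M=\frac1rM$ and $H\cap\tilde M=M$. For each $t\in G$, fix $(v_t,t)\in H$. Let $x=(v_1,g)$ and $y=(v_2,g)$ be elements of $H$, let $t\in C_G(g)$, and let $R_i$ be the isolator of $(1-g)\pi_i\tilde M$ in $\pi_i\tilde M$. The pair $(v_1,v_2)$ is called
\begin{itemize}
\item strongly unsolvable in $t$ if $v_1-tv_2-(1-g)v_t\notin r(1-g)\tilde M+r^3\tilde M$;
\item $m$-locally unsolvable in $(i,t)$ if $\pi_i(v_1-tv_2)\notin R_i+r^m\pi_i\tilde M$;
\item weakly unsolvable in $(i,t)$ if $\pi_i(v_1-tv_2)\notin R_i$.
\end{itemize}
The last notion is also used for arbitrary pairs $w_1,w_2\in\tilde M$.

A set $K$ \textbf{$m$-admits} $(v_1,v_2)$ if, for every $t\in C_G(g)$, this pair is strongly unsolvable in $t$, or $m$-locally unsolvable in some $(i,t)$, or weakly unsolvable in some $(i,t)$ with $i\in K$. (In \cite{DV} the third alternative excludes the locally unsolvable case, which makes no difference.) A set $K$ \textbf{admits} $(w_1,w_2,v_1,v_2)$ if, for every $t\in C_G(g)$, the pair $(v_1,v_2)$ is strongly unsolvable in $t$ or weakly unsolvable in some $(i,t)$, or else $(w_1,w_2)$ is weakly unsolvable in some $(i,t)$ with $i\in K$.

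The constant $\kk_2$ is the maximum, over all $g$, $x$ and $y$, of the least dimension of an $m$-admitting set. The constant $\kk_3$ is the maximum, over all $g$, $x$, $y$, $w_1$ and $w_2$, of the least dimension of an admitting set. In both cases, the least dimension is read as $0$ if there is no such set.

\begin{proposition}\label{prop:constants}
For every $m\geq1$ we have $\kk_2=k=\kk_3$.
\end{proposition}

\begin{proof}
The vector $v_1-tv_2-(1-g)v_t$ represents $[x]-t[y]$, and $P(v_1-tv_2)=x^r-ty^r$. Also $R_i=\pi_i\tilde M\cap\ker P$, because $(1-g)V$ is the kernel of $P$ on $V$. So the three kinds of unsolvability say, in order,
$$t\notin S(x,y),\qquad \pi_i(x^r-ty^r)\notin r^m\pi_iP\tilde M,\qquad \pi_i(x^r-ty^r)\neq0.$$

We start with $\kk_2$. If $x\sim y$, then an element $t$ with $[x]=t[y]$ satisfies none of these conditions, so no set $m$-admits the pair. If $x\not\sim y$, then the set from Proposition \ref{prop:average} does. Hence $\kk_2\leq k$.

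Conversely, take a test triple attaining $k$, scaled so that $u,v\in M$, and apply Lemma \ref{lem:pairs} with $L=r^{m+2}L_0$. As $x_L\not\sim y_L$, some set $m$-admits this pair. For $t\in G_z$, equation \eqref{eq:pairs} shows that the first two conditions fail, and that $x_L^r-ty_L^r=rL(u-tv)$. So every $m$-admitting set detects $(z,u,v)$, and $\kk_2\geq k$.

For $\kk_3$, Lemma \ref{lem:basic}(b) and (c) show that $(v_1,v_2)$ is neither strongly unsolvable in $t$ nor weakly unsolvable in any $(i,t)$ exactly when $[x]=t[y]$. If there is no such $t$, then the empty set admits. Otherwise these $t$ form a coset $G_xt_0$, and $K$ admits if and only if
$$\pi_K(Pw_1-st_0Pw_2)\neq0\qquad\text{for all }s\in G_x.$$
Then either no set admits, or $(x,Pw_1,t_0Pw_2)$ is a test triple and the admitting sets are the sets that detect it. Up to scaling, every test triple $(z,u,v)$ arises in this way, from $x=y=z$, $t_0=1$ and $(w_1,w_2)=(u,v)$. Hence $\kk_3=k$.
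\end{proof}

\section{Lower bound}\label{sec:lower}

The aim of this section is the following.

\begin{proposition}\label{prop:lower}
We have $\conj_H(n)\succ\ln^k(n)$.
\end{proposition}

Put $M_i=M\cap V_i$. We first show that a quotient of $M_i$ with large exponent must have large order.

\begin{lemma}\label{lem:large}
There is a constant $c_i$ with the following property. If $N\subset M_i$ is a subrepresentation of finite index and $q$ is the exponent of $M_i/N$, then $q^{d_i}\leq c_i[M_i:N]$.
\end{lemma}

\begin{proof}
Write $d=d_i$ and identify $M_i$ with $\ZZ^\nu$, so that $G$ acts by integer matrices. For a row vector $\lambda=(\lambda_1,\dots,\lambda_\nu)$, let $B(\lambda)$ be the $r\times\nu$ matrix with rows $\lambda g$, for $g\in G$.

If $\lambda\in\CC^\nu$ is non-zero, then the kernel of $B(\lambda)$ is a proper subrepresentation of $V_i\otimes\CC$, so $B(\lambda)$ has rank at least $d$. Thus the $d\times d$ minors of $B(\lambda)$, which are integer polynomials in $\lambda$, have no common complex zero other than $0$. By Hilbert's Nullstellensatz, after clearing denominators, there are positive integers $c_i$ and $b$ such that the ideal they generate in $\ZZ[\lambda_1,\dots,\lambda_\nu]$ contains $c_i\lambda_j^b$ for every $j$. Consequently, for every primitive $\lambda\in\ZZ^\nu$, the greatest common divisor of these minors divides $c_i$.

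Now let $N$ be given; we may assume $q>1$. The group $M_i/N$ maps onto $\ZZ/q\ZZ$, say by $a\mapsto\lambda a\bmod q$ with $\lambda\in\ZZ^\nu$. The greatest common divisor of the entries of $\lambda$ is prime to $q$. Dividing by it, we may assume that $\lambda$ is primitive. Since $N$ is invariant, it lies in the kernel of
$$M_i\to(\ZZ/q\ZZ)^r:\quad a\mapsto B(\lambda)a\bmod q.$$
Let $\epsilon_1\mid\epsilon_2\mid\cdots$ be the non-zero diagonal entries of the Smith normal form of $B(\lambda)$. The product $\epsilon_1\cdots\epsilon_d$ is the greatest common divisor of the $d\times d$ minors. Counting the image of the map above, we find
$$[M_i:N]\geq\prod_j\frac{q}{\gcd(q,\epsilon_j)}\geq\frac{q^d}{\epsilon_1\cdots\epsilon_d}\geq\frac{q^d}{c_i}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take a test triple $(z,u,v)$ attaining $k$, scaled so that $\pi_iu,\pi_iv\in M_i$ for all $i$. Given $n\geq1$, apply Lemma \ref{lem:pairs} with $L=L_0\lcm(1,\dots,n)$. The elements $x_L$ and $y_L$ are not conjugate and have word norm at most $C_13^n$, with $C_1$ independent of $n$.

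Suppose that they are not conjugate in a finite quotient $H/N'$. Put $N=N'\cap M$ and $N_i=N\cap V_i$, let $q_i$ be the exponent of $M_i/N_i$, and set
$$K=\{i\mid q_i>n\}.$$
We claim that $K$ detects $(z,u,v)$. For $i\notin K$, the integer $q_i$ divides $L$, so $LM_i\subset N$. Hence, if $\pi_K(u-tv)=0$ for some $t\in G_z$, then $L(u-tv)\in N$. By \eqref{eq:pairs} and Lemma \ref{lem:basic}(a), the elements $x_L$ and $y_L$ would be conjugate in $H/N$, and so also in $H/N'$. This proves the claim, and therefore $\dim K\geq k$.

Fix an integer $e\geq1$ such that every $e\pi_i$ is the action of an element of $\ZZ[G]$. Then $eN\subset\bigoplus_iN_i\subset\bigoplus_iM_i\subset M$. With $c=\prod_ic_i$, Lemma \ref{lem:large} gives
$$n^k\leq\prod_{i=1}^l q_i^{d_i}\leq c\prod_{i=1}^l[M_i:N_i]\leq c\,[M:eN]=ce^h[M:N]\leq ce^h[H:N'].$$
So $\conj_H(C_13^n)\geq n^k/(ce^h)$ for all $n$. The proposition follows because $\conj_H$ is non-decreasing.
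\end{proof}

\section{Upper bound}\label{sec:upper}

It remains to construct small quotients. The next lemma does this for one component at a time.

\begin{lemma}\label{lem:small}
For each $i$ there is a constant $C$ with the following property. Let $n\geq2$, and let $W\subset M$ be a set of at most $r$ elements, each satisfying $\|w\|\leq n$ and $\pi_iw\neq0$. Then there is a subrepresentation $N\subset M$ with $N\cap W=\emptyset$ and $[M:N]\leq C\ln^{d_i}(n)$.
\end{lemma}

\begin{proof}
Write $d=d_i$ and $V_i\cong T^\mu$, with $T$ irreducible over $\QQ$. Let $F$ be the number field of Section \ref{sec:reps} and $\OO$ its ring of integers. Projecting $T\otimes F$ onto an irreducible summand gives a non-zero $G$-map $T\to F^d$, which is injective because $T$ is irreducible. Composing it with the $\mu$ projections $V\to T$, we obtain $\QQ$-linear $G$-maps $f_1,\dots,f_\mu:V\to F^d$ whose common kernel is $\ker\pi_i$. After scaling, they send $M$ into $\OO^d$.

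For $w\in W$, the expression $\sum_ja^{j-1}f_j(w)$ is a non-zero polynomial in $a$ of degree less than $\mu$. So for some $a\in\{1,\dots,r\mu\}$, the $G$-map $f=\sum_ja^{j-1}f_j$ vanishes nowhere on $W$. Choose a non-zero coordinate of $f(w)$ for each $w\in W$, and let $\alpha\in\OO$ be the product of these coordinates.

The map $f$ belongs to a fixed finite list of linear maps. Hence, under every embedding $F\to\CC$, each factor of $\alpha$ has absolute value at most a constant times $n$, and $|\Nm\alpha|$ is bounded by a fixed polynomial in $n$. Lemma \ref{lem:prime} provides a maximal ideal $\pp$ with $\alpha\notin\pp$ and $|\OO/\pp|\leq C'\ln(n)$, where $C'$ does not depend on $W$ or $n$.

Let $U\subset\OO^d$ be the $\OO$-span of $f(M)$, which is $G$-invariant, and put
$$N=\{w\in M\mid f(w)\in\pp U\}.$$
This is a subrepresentation. If $w\in N$, then all coordinates of $f(w)$ lie in $\pp$, so $w\notin W$. Finally, the localization of $U$ at $\pp$ is free of rank at most $d$, so $[M:N]\leq|U/\pp U|\leq|\OO/\pp|^d$.
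\end{proof}

\begin{proposition}\label{prop:upper}
We have $\conj_H(n)\prec\ln^k(n)$.
\end{proposition}

\begin{proof}
Let $n\geq2$ and let $x\not\sim y$ have word norm at most $n$. If $\bar x\not\sim\bar y$, then the quotient $G$ separates them. Otherwise, after conjugating $y$ by an element of a fixed transversal of $M$, we may assume that $x,y\in H_g$ for some $g$. The vectors
$$w_t=x^r-ty^r,\qquad t\in S(x,y),$$
then have word norm at most $C_1n$, for a constant $C_1$.

Take $K$ as in Proposition \ref{prop:average}. For each $i\in K$, apply Lemma \ref{lem:small} to the set of those $w_t$ with $\pi_iw_t\neq0$, and call the resulting subrepresentation $N_i$. Then
$$N=r^2M\cap\bigcap_{i\in K}N_i$$
is a normal subgroup of $H$ that contains none of the $w_t$. Its index satisfies
$$[H:N]\leq r^{2h+1}\prod_{i\in K}[M:N_i]\leq C_2\ln^k(C_1n)$$
for a constant $C_2$, because $\dim K\leq k$.

Suppose that $x$ and $y$ are conjugate in $H/N$. By Lemma \ref{lem:basic}(a), some $[x]-t[y]$ is represented by an element $a\in N$. As $N\subset r^2M$, we have $t\in S(x,y)$. But then $w_t=Pa\in N$ by Lemma \ref{lem:basic}(b), a contradiction. So $H/N$ separates the conjugacy classes of $x$ and $y$.
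\end{proof}

Together with Propositions \ref{prop:constants} and \ref{prop:lower}, this proves Theorem \ref{thm:precise}, and with it Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bou} K. Bou-Rabee. Quantifying residual finiteness. \emph{J. Algebra}, 323:729--737, 2010.

\bibitem{survey} J. Der\'e, M. Ferov and M. Pengitore. Survey on effective separability. arXiv:2201.13327, 2022.

\bibitem{DM} J. Der\'e and J. Matthys. Residual finiteness growth in virtually abelian groups. arXiv:2309.12831, 2023.

\bibitem{DP} J. Der\'e and M. Pengitore. Effective twisted conjugacy separability of nilpotent groups. \emph{Math. Z.}, 292:763--790, 2019.

\bibitem{DV} J. Der\'e and L. Vandeputte. Effective conjugacy separability of virtually abelian groups. arXiv:2407.13870, 2024.

\bibitem{DV26} J. Der\'e and L. Vandeputte. Uniform upper bounds for conjugacy separability growth in nilpotent groups. arXiv:2610.03074, 2026.

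\bibitem{FP} M. Ferov and M. Pengitore. Conjugacy depth function for generalised lamplighter groups. arXiv:2111.14722, 2021.

\bibitem{For} E. Formanek. Conjugate separability in polycyclic groups. \emph{J. Algebra}, 42:1--10, 1976.

\bibitem{Han} D. Hanson. On the product of the primes. \emph{Canad. Math. Bull.}, 15:33--37, 1972.

\bibitem{Isa} I. M. Isaacs. \emph{Character Theory of Finite Groups}. AMS Chelsea Publishing, 2006.

\bibitem{Lan} E. Landau. Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes. \emph{Math. Ann.}, 56:645--670, 1903.

\bibitem{LLM} S. Lawton, L. Louder and D. B. McReynolds. Decision problems, complexity, traces, and representations. \emph{Groups Geom. Dyn.}, 11:165--188, 2017.

\bibitem{Mal} A. I. Mal'cev. On homomorphisms onto finite groups. \emph{Ivanov. Gos. Ped. Inst. Uchen. Zap.}, 18:49--60, 1958.

\bibitem{Rem} V. N. Remeslennikov. Conjugacy in polycyclic groups. \emph{Algebra i Logika}, 8:712--725, 1969.

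\end{thebibliography}
\end{document}
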